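# The Frank–Loss–Weidl theorem from one chain of inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Loss and Weidl proved that Pólya's inequality fails in a constant magnetic field, even for squares, and found the sharp constants for all Riesz means of order $0\le\gamma<1$. We give a short, self-contained proof. The upper bound and its sharpness are read off from a single chain of three inequalities, whose two ends nearly agree on an explicit square. The only tools are Plancherel's theorem, the Hermite basis, and the inequalities of Bessel and Bernoulli.

## 1. The theorem, earlier proofs, and what is new

Let $\Omega\subset\mathbb R^2$ be open and of finite measure, let $B>0$, and put $A(x,y)=\frac B2(-y,x)$. The magnetic Dirichlet Laplacian is defined by closing the form
$$q(u)=\int_\Omega|(\nabla-iA)u|^2,\qquad u\in C_c^\infty(\Omega).$$
Its spectrum is discrete (see also Remark 1). Let $\lambda_j$ be its eigenvalues and $u_j$ an orthonormal basis of eigenfunctions. Put
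$$S_\gamma(\lambda)=\sum_j(\lambda-\lambda_j)_+^\gamma,\qquad N(\lambda)=S_0(\lambda)=\#\{j:\lambda_j<\lambda\}.$$
For $\gamma=0$ we read $t_+^\gamma$ as $\mathbf 1_{\{t>0\}}$ and $\gamma^\gamma$ as $1$. The Weyl term per unit area and the excess factor are
$$W_\gamma(\lambda)=\frac{\lambda^{1+\gamma}}{4\pi(1+\gamma)},\qquad R_\gamma=\frac{2\gamma^\gamma}{(1+\gamma)^\gamma}.$$
In particular, $R_0=2$.

**Theorem 1** ([FLW, Theorem 2.1], with an explicit square). *Let $0\le\gamma<1$ and $B>0$.*

*(i) For every open set $\Omega$ of finite measure and every $\lambda>0$,*
$$S_\gamma(\lambda)\le R_\gamma W_\gamma(\lambda)\,|\Omega|.$$

*(ii) One has $R_\gamma>1$, and $R_\gamma$ cannot be lowered, even for tiling domains. More precisely, let $0<\varepsilon<1$, let $\Omega$ be a square of side $L\ge16\,\varepsilon^{-2}B^{-1/2}$, and let $\lambda=(1+\gamma)(1+\varepsilon/2)B$. Then*
$$S_\gamma(\lambda)\ge(1-\varepsilon)R_\gamma W_\gamma(\lambda)\,|\Omega|.$$

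### Earlier proofs

For $B=0$, Pólya [P] proved $N\le W_0|\Omega|$ for tiling domains, and Berezin [Be] and Li and Yau [LY] proved $S_1\le W_1|\Omega|$ for all domains. Erdős, Loss and Vougalter [ELV] extended the latter inequality to constant fields. Recent refinements are in [FLP].

In [FLW], part (i) comes from the Berezin–Lieb trace inequality, the kernels of the Landau projections, and two optimizations. Most of the work goes into part (ii), which is deduced from the density of states of large Dirichlet squares. That computation uses:

- the spectrum of the operator on a torus with quantized flux;
- Weyl's law, or the Aharonov–Casher theorem, to find the multiplicities;
- Nakamura's trace-norm comparison of Dirichlet and Neumann resolvent powers [N];
- the Ky Fan inequality.

One can instead use Colin de Verdière's estimates for squares [CV], which rest on the torus and a localization argument. The optimality of the factor $2$ was also studied on disks by Baur and Weidl [BW], using Kummer functions. Baur [Ba] recently found exact eigenvalue counts for disks at the Landau levels, using zeros of Laguerre polynomials.

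### What is new

The contribution is the proof, together with the explicit square in (ii), which works for all $\gamma$ at once.

The chain (6) below proves (i) and reduces (ii) to a lower bound for $N(b)$ at one energy $b$ slightly above $B$. No eigenvalue lies below $B$, so $N(b)\ge S_1(b)/(b-B)$. The sum $S_1(b)$ is then bounded below by testing the form on cut-off Gaussians, which need not be orthogonal.

Thus the density of states is never computed, and none of the four ingredients listed above is needed. There is also no partition of unity and no analysis of zeros of special functions.

The individual devices are classical. Part (a) of the Lemma below is the known magnetic Berezin inequality [ELV, FLW], proved by Berezin's argument in the form given by Laptev [La]. Part (b) averages over trial functions, as in Kröger [K]. This method was used with cut-off plane waves in [HPS], for the magnetic Neumann problem in [F], and with magnetic coherent states in [LSY]. The second inequality in (5) is the optimal case of the scalar estimate in [FLW]. All of these steps are proved here.

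## 2. Proof of Theorem 1

Dilation by $\sqrt B$ replaces $(\Omega,B,\lambda)$ by $(\sqrt B\,\Omega,1,\lambda/B)$ and preserves both assertions. So let $B=1$. Multiplying functions by $e^{ixy/2}$ turns the form into
$$q(u)=\int_\Omega|\partial_xu|^2+|(\partial_y-ix)u|^2 .$$

### Step 1. Landau's expansion

The Hermite functions $h_0,h_1,\dots$ are real Schwartz functions. They form an orthonormal basis of $L^2(\mathbb R)$ and satisfy
$$-h_k''+t^2h_k=E_kh_k,\qquad E_k=2k+1.$$
For $\xi\in\mathbb R$ put
$$e_{k,\xi}(x,y)=(2\pi)^{-1/2}e^{i\xi y}\,h_k(x-\xi).$$
At every point of the plane,
$$\int_{\mathbb R}|e_{k,\xi}(x,y)|^2\,d\xi=\frac1{2\pi}.\tag{1}$$

Let $u\in C_c^\infty(\Omega)$, and let $\hat u(x,\xi)$ be its unitary Fourier transform in $y$. By Plancherel's theorem,
$$q(u)=\iint|\partial_x\hat u|^2+(x-\xi)^2|\hat u|^2\,dx\,d\xi.$$
Expanding $\hat u(\cdot,\xi)$ in the basis $h_k(\cdot-\xi)$ gives
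$$\|u\|^2=\sum_k\int|\langle e_{k,\xi},u\rangle|^2d\xi,\qquad q(u)=\sum_kE_k\int|\langle e_{k,\xi},u\rangle|^2d\xi.\tag{2}$$
Each $e_{k,\xi}$ is bounded and hence lies in $L^2(\Omega)$. By density, the first identity extends to $L^2(\Omega)$ and the second to the form domain. In particular, **every $\lambda_j$ is at least $1$**.

### Step 2. Two bounds for $S_1$

Write
$$M_\gamma(\lambda)=\frac1{2\pi}\sum_{k\ge0}(\lambda-E_k)_+^\gamma .$$

**Lemma.** *(a) For every open set $\Omega$ of finite measure, $S_1(\lambda)\le M_1(\lambda)|\Omega|$.*

*(b) For a square of side $L$, $S_1(\lambda)\ge L^2M_1(\lambda)-4L\lambda M_0(\lambda)$.*

*Proof.* For (a) we expand the $u_j$ in the $e_{k,\xi}$. For (b) we cut off the $e_{k,\xi}$ and expand them in the $u_j$.

(a) By (2),
$$\lambda-\lambda_j=\lambda\|u_j\|^2-q(u_j)\le\sum_k(\lambda-E_k)_+\int|\langle e_{k,\xi},u_j\rangle|^2d\xi .$$
Sum over the $j$ with $\lambda_j<\lambda$. Bessel's inequality gives $\sum_j|\langle e_{k,\xi},u_j\rangle|^2\le\int_\Omega|e_{k,\xi}|^2$. By (1), the integral of this bound over $\xi$ is $|\Omega|/2\pi$, which proves (a).

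(b) Let $g=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)\}$. The function $f=g\,e_{k,\xi}$ lies in the form domain $H^1_0(\Omega)$, so
$$\lambda\|f\|^2-q(f)=\sum_j(\lambda-\lambda_j)|\langle f,u_j\rangle|^2\le\sum_j(\lambda-\lambda_j)_+|\langle e_{k,\xi},gu_j\rangle|^2.\tag{3}$$
With $t=x-\xi$ and $h=h_k(t)$, the integrand of $2\pi q(f)$ is
$$(g_xh+gh')^2+(g_y^2+t^2g^2)h^2=|\nabla g|^2h^2+g^2(h'^2+t^2h^2)+gg_x(h^2)'.$$
Its integral over $\xi$ is $|\nabla g|^2+E_kg^2$.

Now integrate (3) over $\xi$ and sum over the $k$ with $E_k<\lambda$. On the right, use (2) and $\|gu_j\|\le1$. The result is
$$\frac1{2\pi}\sum_{E_k<\lambda}\int_\Omega\Big((\lambda-E_k)g^2-|\nabla g|^2\Big)\le S_1(\lambda).\tag{4}$$
We have $|\nabla g|\le1$, and $g=1$ outside a frame of area at most $4L$. So each integral in (4) is at least
$$(\lambda-E_k)(L^2-4L)-4L\ \ge\ (\lambda-E_k)L^2-4L\lambda.\qquad\square$$

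### Step 3. The chain

For $0<\gamma<1$ and real $s$,
$$\mathbf 1_{\{s>0\}}\le(1+s/\gamma)_+^\gamma\le(1+s)_+ .\tag{5}$$
The first inequality is obvious and the second is Bernoulli's. For $\gamma=0$, read the middle term as $\mathbf 1_{\{s>0\}}$. The second inequality is strict at $s=1$, which says exactly that $R_\gamma>1$.

Write $\lambda=(1+\gamma)b$. Put $s=1-\lambda_j/b$ in (5) and sum over $j$. This gives the first two inequalities in
$$\boxed{\;N(b)\ \le\ \frac{S_\gamma(\lambda)}{\gamma^\gamma b^\gamma}\ \le\ \frac{S_1(2b)}{b}\ \le\ \frac{b\,|\Omega|}{2\pi}\;}\tag{6}$$
The third follows from Lemma (a): if exactly $n$ of the odd numbers $E_k$ lie below $2b$, then $2\pi M_1(2b)=2bn-n^2\le b^2$.

Since
$$\frac{\gamma^\gamma b^{1+\gamma}}{2\pi}=R_\gamma W_\gamma(\lambda),$$
the chain proves (i).

For (ii), it suffices to show that the left end of (6) is at least $1-\varepsilon$ times the right end. Let $\Omega$ be a square of side $L$, and let $1<b\le3$, so that $E_0=1$ is the only level below $b$. Since every $\lambda_j\ge1$, Lemma (b) gives
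$$N(b)\ \ge\ \frac{S_1(b)}{b-1}\ \ge\ \Big(\frac1b-\frac4{(b-1)L}\Big)\frac{b\,|\Omega|}{2\pi}.\tag{7}$$
For $b=1+\varepsilon/2$ and $L\ge16/\varepsilon^2$, the bracket is at least $(1-\varepsilon/2)-\varepsilon/2=1-\varepsilon$. This proves Theorem 1. $\blacksquare$

## 3. The field-dependent bound for tiling domains

The same Lemma also yields the second result of [FLW], Theorem 2.2 there. Put
$$\mathfrak B_\gamma(B,\lambda)=\frac B{2\pi}\sum_{k\ge0}\big(\lambda-(2k+1)B\big)_+^\gamma .$$
A domain is *tiling* if disjoint congruent copies of it cover the plane up to a null set. The statement in [FLW] asks only for finite measure, but its proof counts the tiles contained in a large square and so presupposes that the tile is bounded. We make this hypothesis explicit. It plays no role in Theorem 1.

**Theorem 2.** *Let $0\le\gamma<1$ and $B,\lambda>0$. Every bounded tiling domain satisfies*
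$$S_\gamma(\lambda)\le\mathfrak B_\gamma(B,\lambda)|\Omega|.$$
*For every $\varepsilon>0$, all sufficiently large squares satisfy $S_\gamma(\lambda)\ge(1-\varepsilon)\mathfrak B_\gamma(B,\lambda)|\Omega|$.*

*Proof.* Scale to $B=1$, so that $\mathfrak B_\gamma=M_\gamma$. A superscript $L$ will refer to a square of side $L$. By the Lemma, $L^{-2}S_1^L\to M_1$ pointwise as $L\to\infty$. For $\delta>0$,
$$S_1^L(\lambda)-S_1^L(\lambda-\delta)\le\delta N^L(\lambda)\le S_1^L(\lambda+\delta)-S_1^L(\lambda).$$
The function $M_1$ is piecewise linear, with corners at the $E_k$ and left derivative $M_0$. Fixing a small $\delta$, we obtain
$$\liminf_{L\to\infty}\frac{N^L(\lambda)}{L^2}\ge M_0(\lambda)\ \text{ for all }\lambda,\qquad\lim_{L\to\infty}\frac{N^L(\lambda)}{L^2}=M_0(\lambda)\ \text{ for }\lambda\notin\{E_k\}.\tag{8}$$

Next we use Pólya's packing argument [P]. Congruent domains have the same eigenvalues. Indeed, an isometry changes $A$ into $\pm A$ plus a constant vector; a gauge transformation removes the constant, and complex conjugation removes the sign.

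If $\Omega$ is tiling and has diameter $d$, a square of side $L>2d$ contains at least $(L-2d)^2/|\Omega|$ tiles. Using their eigenfunctions as trial functions in the min–max principle gives
$$\frac{(L-2d)^2}{|\Omega|}\,N(\lambda)\le N^L(\lambda).$$
By (8), $N(\lambda)\le M_0(\lambda)|\Omega|$ for $\lambda\notin\{E_k\}$. Both sides are left-continuous, so this holds for all $\lambda$. Together with (8), this settles the case $\gamma=0$.

For $\gamma>0$, use the Aizenman–Lieb identity [AL]
$$S_\gamma(\lambda)=\gamma\int_0^\lambda(\lambda-t)^{\gamma-1}N(t)\,dt,$$
which is checked term by term, and the same identity for $M_\gamma$ and $M_0$. The upper bound follows by integration. Fatou's lemma and (8) give $\liminf L^{-2}S_\gamma^L(\lambda)\ge M_\gamma(\lambda)$, which is the lower bound. $\blacksquare$

## 4. Remarks

**1. Discreteness of the spectrum.** Let $B=1$. The proof of Lemma (a) shows that $\sum_j(\lambda-q(v_j))\le M_1(\lambda)|\Omega|$ for every finite orthonormal family $(v_j)$ in the form domain. Hence the spectral subspace for $[0,\lambda-1]$ has dimension at most $M_1(\lambda)|\Omega|$. So no compactness theorem is needed either.

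**2. A concrete counterexample to Pólya's inequality.** Take $B=1$ and a square of side $50$. Then (7) gives $N(3/2)\ge1900/(2\pi)>302$, whereas Pólya's bound would be $1875/(2\pi)<299$.

**3. Other shapes.** The proof of (4) works for any open $\Omega$ of finite measure and any $g\in C_c^\infty(\Omega)$ with $0\le g\le1$. Arguing as in (7) and undoing the scaling, we get
$$N\big((1+\delta)B\big)\ge\frac B{2\pi}\int_\Omega g^2-\frac1{2\pi\delta}\int_\Omega|\nabla g|^2,\qquad0<\delta\le2.$$
Choose $\int g^2$ close to $|\Omega|$, then $\delta$ small, then $B$ large. By (6), $R_\gamma$ is the best $B$-independent constant on every nonempty open set of finite measure.
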